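\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lcl}[1]{L^{\mathrm{cl}}_{0,#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
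\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Optimal rates for the concentration of eigenfunctions]{Optimal rates for the concentration of eigenfunctions on singular Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplace--Beltrami operator of a metric $dx^2+x^{-\beta}g_1(x)$ that blows up at the boundary of a compact manifold. For supercritical $\beta$, Dietze and Read proved that the rescaled average density of eigenfunctions converges weakly to an explicit profile. We prove convergence in total variation, and we find the optimal rate when $g_1(x)$ approaches $g_1(0)$ like a power of $x$. The rate comes from a pointwise Weyl law with remainder that is uniform up to the boundary, holds for every $\beta>0$ and needs no separation of variables. For gas planets we deduce a two-term Weyl law and the profile of the modes in short spectral windows.
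\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator that degenerates at the boundary can have far more eigenvalues than the classical Weyl law predicts. The leading asymptotics go back to Vulis and Solomyak \cite{VS} and M\'etivier \cite{Met}. For the sub-Riemannian theory, see \cite{CHT}.

\medskip

Throughout, $X$ is a compact smooth manifold of dimension $n+1\ge2$ whose boundary has a collar $[0,1]\times M$, and $X_a=[0,a)\times M$. The metric $g$ is smooth in the interior, and on the collar
\begin{equation}\label{eq:metric}
g=dx^2+x^{-\beta}g_1(x),\qquad \beta>0,
\end{equation}
for a continuous family $g_1(x)$, $0\le x\le1$, of smooth metrics on $M$. We put
\[
G=g_1(0),\qquad \omega(x,\cdot)=\frac{dv_{g_1(x)}}{dv_G},\qquad d=n\Big(1+\frac\beta2\Big).
\]
The Friedrichs Laplacian $\Delta_X\ge0$ has eigenvalues $\lambda_j$, orthonormal eigenfunctions $\phi_j$ and counting function $N(\lambda)$. We are concerned with
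\[
E_\lambda=\sum_{\lambda_j\le\lambda}|\phi_j|^2\qquad\text{and}\qquad \rho_\lambda=\frac{E_\lambda}{N(\lambda)}.
\]

\medskip

Near the boundary these are governed by the Friedrichs realisations on $L^2(0,\infty)$ of
\[
P_\mu=-\partial_x^2+\frac{C_\beta}{x^2}+\mu x^\beta,\qquad C_\beta=\frac{\beta n}4\Big(1+\frac{\beta n}4\Big).
\]
Let $\nu_m$ and $e_m$ be the eigenvalues and real normalised eigenfunctions of $P_1$, and let $\Lcl n=(4\pi)^{-n/2}/\Gamma(1+n/2)$. We define
\begin{equation}\label{eq:F}
F(s)=\int_{\R^n}\one(P_{|\eta|^2}\le1)(s,s)\frac{\dd\eta}{(2\pi)^n}
=d\,\Lcl n\sum_{m\ge1}\int_0^{\nu_m^{-1/2}}p^d\,e_m(ps)^2\dd p,
\end{equation}
where the second expression follows by scaling. This function is integrable exactly in the supercritical case $\beta>2/n$, see \eqref{eq:Fasym}. In that case we set $B=F/\|F\|_1$.

\medskip

Leading-order Weyl laws for \eqref{eq:metric} are proved in \cite{CDHT}, together with the concentration of $\rho_\lambda$ at $\partial X$ for $\beta\ge2/n$. See also \cite{CPR}, the explicit models in \cite{BPS} and the variable exponents in \cite{CDT}. For $\beta>2/n$, Dietze and Read \cite[Theorem 1]{DR} showed that
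\[
\cD(\lambda;V)=\int_{X_1}\rho_\lambda(x,y)V(\sqrt\lambda x,y)\dd v_g-\int_{[0,\infty)\times M}B(s)V(s,y)\dd s\frac{\dd v_G(y)}{v_G(M)}
\]
tends to zero for each fixed bounded continuous $V$. Dietze then treated the critical case \cite{D1} and bounded the Wasserstein distance from the transverse marginal of $\rho_\lambda$ to a point mass \cite{D2}. These results give neither a rate of convergence to $B$ nor convergence to $B$ in a norm.

\medskip

We consider the total variation distance
\[
\cD(\lambda)=\sup\{|\cD(\lambda;V)|\colon V\text{ measurable},\ |V|\le1\}.
\]
To obtain a rate we quantify the continuity of $g_1$. We assume that for some $\theta>0$, in a finite atlas of $M$,
\begin{equation}\label{eq:H}
\big|(x\partial_x)^j\partial_y^\iota\,(g_1(x)-G)\big|\le C_{j,\iota}\,x^\theta\qquad\text{for all }j\text{ and }\iota.
\end{equation}
This holds with $\theta=1$ if $g_1$ is smooth up to $x=0$, and with $\theta=1+\beta/2$ for the gas planets of Section \ref{sec:gas}.

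\begin{theorem}\label{thm:main}
Let $\beta>2/n$. Then the following hold as $\lambda\to\infty$.
\begin{enumerate}[(i)]
\item For every metric \eqref{eq:metric}, $\cD(\lambda)\to0$.
\item If \eqref{eq:H} holds with $0<\theta\le1+\beta/2$, then
\[
\cD(\lambda)\lesssim\cR_\theta(\lambda)\coloneqq
\begin{cases}
\lambda^{-\theta/2},&\theta<d-n-1,\\
\lambda^{-\theta/2}\log\lambda,&\theta=d-n-1,\\
\lambda^{-(d-n-1)/2},&\theta>d-n-1.
\end{cases}
\]
\item In the third case of (ii), $\cD(\lambda)\asymp\cR_\theta(\lambda)$. The same is true in the first two cases whenever $\int_M|\omega(x,\cdot)-1|\dd v_G\gtrsim x^\theta$ for small $x$.
\end{enumerate}
\end{theorem}

The family $g_1(x)=(1+x^\theta)G$ satisfies the last condition. Thus (ii) is optimal for all $n$, $\beta$ and $\theta$, including the logarithm, and no power rate holds in the generality of (i). We deduce Theorem \ref{thm:main} from a pointwise statement, in which $\beta$ is unrestricted.

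\begin{theorem}\label{thm:point}
Let $\beta>0$ and assume \eqref{eq:H} with $0<\theta\le1+\beta/2$, where $\theta<1+\beta/2$ if $n=1$. Then for large $\lambda$ and all $(x,y)\in(0,1)\times M$, with $s=\sqrt\lambda x$,
\begin{equation}\label{eq:point}
\Big|\lambda^{-\frac{d+1}2}x^{-\frac{n\beta}2}E_\lambda(x,y)-F(s)\Big|\le C\lambda^{-\frac\theta2}(1+s)^{(\theta-1)_+-\frac{n\beta}2}.
\end{equation}
\end{theorem}

Neither restriction on $\theta$ can be dropped, see Remark \ref{rem:range}. For $\theta=1$ the error in $E_\lambda$ is $O(\lambda^{n/2})$, which is H\"ormander's interior remainder \cite{Ho68}, now valid up to the singular boundary. For $\beta>2/n$ and any $p>0$, integrating \eqref{eq:point} and using \eqref{eq:Fasym} gives $\int_{X_1}x^p\rho_\lambda\dd v_g\asymp\cR_p(\lambda)$. Under \eqref{eq:H}, this is the exact order of the moments bounded in \cite{D2}.

\medskip

In place of the trace asymptotics of \cite{DR} we use the wave equation. We compare the metric with its homogeneous model on each dyadic time scale. We then use that waves of high tangential frequency move slowly along the boundary, so that they can be followed for long times. The rescaling near the boundary is due to Seeley \cite{See}. The use of propagation estimates to lengthen the Tauberian time is in the spirit of Ivrii \cite{Iv}, who also treats pointwise asymptotics near a regular boundary \cite{Iv2}. Our propagation estimates are of the type found in \cite{HSS}. We prove them with the complex dilations of \cite{AC} and the exponential weights of \cite{CT}.

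\medskip

Section \ref{sec:kernel} contains the estimates on a half-space. Theorems \ref{thm:point} and \ref{thm:main} are proved in Sections \ref{sec:point} and \ref{sec:main}, and Section \ref{sec:gas} draws the consequences for gas planets.

\section{Kernel asymptotics}\label{sec:kernel}

We write $\sigma=\beta/2$, $\gamma=1+\sigma$, $\theta_0=\min\{\theta,1\}$ and $k=\sqrt\lambda$, so that $d=n\gamma$. Inner products are antilinear in the first entry, $\hat f(p)=\int e^{-itp}f(t)\dd t$, and $\check f$ is the inverse transform. We fix a smooth even function with $\one_{[-1,1]}\le\psi\le\one_{[-2,2]}$.

\medskip

On $\HH=(0,\infty)\times\R^n$, let $H$ be the operator in $L^2(\HH,dx\,dy)$ defined by the closure from $C_c^\infty(\HH)$ of
\begin{equation}\label{eq:Q}
Q[u]=\int_\HH|\partial_xu|^2+\frac{C_\beta+W}{x^2}|u|^2+x^\beta\,\nabla_y\bar u\cdot(1+b)\nabla_yu .
\end{equation}
Here $W$ and the symmetric matrix $b$ are smooth and real. We call $(b,W)$ \emph{admissible} if
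\[
|Db|\le K_j,\qquad |DW|\le K_j\min\{1,x^{\theta_0}\}
\]
for every product $D$ of $j$ of the vector fields $x\partial_x$, $y\cdot\partial_y$, $\partial_{y_1},\dots,\partial_{y_n}$. The number $K_0=K_1=\delta_0$ is small, depending only on $n$ and $\beta$, and the other $K_j$ are arbitrary but fixed. All estimates in this section are uniform over admissible pairs.

For $0\le\tau\le1$, let $H_\tau$ correspond to $(\tau b,\tau W)$. All these forms are comparable to $\|\partial_xu\|^2+\|u/x\|^2+\|x^\sigma\nabla_yu\|^2$ and have a common domain $\cQ$. By the usual energy estimate, $\cos(t\sqrt H)$ propagates with speed at most one in the metric $dx^2+x^{-\beta}(1+b)^{-1}$. It depends only on the coefficients in the region that the wave reaches.

\medskip

Let $q=(x_0,0)$ with $0<x_0\le1$, and let $k\ge1$. For $0<\mu\le\infty$ put
\[
\delta_\mu=\delta_{x_0}\otimes\zeta_\mu,\quad \hat\zeta_\mu(\eta)=\psi(|\eta|/\mu),\qquad x_k=\max\{x_0,k^{-1}\},\qquad \cM_\mu(k)=\min\{\mu,kx_k^{-\sigma}\}^n,
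\]
so that $\delta_\infty=\delta_q$. Fourier transformation in $y$ gives
\begin{equation}\label{eq:model}
\one(H_0\le k^2)(q,q)=k^{1+d}F(kx_0).
\end{equation}
For $r>0$ and real $\chi\in C_c^\infty(\R)$ we use the operators
\begin{align*}
S_r&=\frac1\pi\int\psi(t/r)\frac{\sin kt}t\cos(t\sqrt H)\dd t,\\
T_{\chi,r}&=\frac2r\int\chi(t/r)e^{ikt}\cos(t\sqrt H)\dd t=\hat\chi\big(r(\sqrt H-k)\big)+\hat\chi\big(-r(\sqrt H+k)\big).
\end{align*}
We write $S_r[H]$ when the operator has to be specified. Note that
\begin{equation}\label{eq:S}
|\one(H\le k^2)-S_r|\le C_N(1+r|\sqrt H-k|)^{-N}.
\end{equation}
For $r'>r$ we have $S_{r'}-S_r=\Im T_{\chi,r}$, where $\chi(t)=\one_{t>0}(\psi(rt/r')-\psi(t))/(\pi t)$ is supported in $[1,2r'/r]$.

The unitary map $u\mapsto\ell^{(1+d)/2}u(\ell x,\ell^\gamma y)$ turns $\ell^2H$ into the operator with coefficients $(b,W)(\ell x,\ell^\gamma y)$. We call this \emph{rescaling by $\ell$}. It preserves admissibility if $\ell\le1$. It replaces $(x_0,k,r,\mu)$ by $(x_0/\ell,\ell k,r/\ell,\ell^\gamma\mu)$ and multiplies kernels by $\ell^{1+d}$.

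\begin{lemma}\label{lem:crude}
Let $R_k=(1+H/k^2)^{-1}$. There is an integer $m$ such that the following hold, for any $x_0>0$.
\begin{enumerate}[(i)]
\item $\|R_k^m\delta_\mu\|^2\lesssim k\min\{\mu,k^\gamma\}^n\min\{1,kx_0\}$, and
\[
\|R_k^m(\delta_{(x,y)}-\delta_{(x',y')})\|^2\lesssim k^{1+d}\big(k|x-x'|+k^\gamma|y-y'|\big).
\]
\item If $f$ is an even Schwartz function, then the operator $f(\sqrt{H_\tau})$ and the number $f(\sqrt{H_\tau})(q,q)$ are $C^2$ in $\tau$. Their $C^2$ norms are bounded by a fixed Schwartz norm of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rescaling we may take $k=1$. Since $P_{|\eta|^2}\ge\nu_1|\eta|^{2/\gamma}$, we have $\cQ\subset\langle D_y\rangle^{-1/\gamma}L^2$. The isomorphism $1+H_\tau\colon\cQ\to\cQ^*$ depends smoothly on $\tau$ and on translations of the coefficients in $y$, and hence so does its inverse $R_1$. The iterated commutators of $\partial_\tau^jR_1$ with $\nabla_y$ are therefore bounded from $\cQ^*$ to $\cQ$. Thus $\partial_\tau^jR_1$ maps $\langle D_y\rangle^{-s}L^2$ to $\langle D_y\rangle^{-s}\cQ$ for integers $s\ge0$, and by interpolation for all $s\ge0$. Iterating, we see that for large $m$
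\begin{equation}\label{eq:tangreg}
R_1^m\colon L^2\to\langle D_y\rangle^{-n-2}\cQ\subset H^1_0\big((0,\infty);H^{n+2}(\R^n)\big)
\end{equation}
is bounded and smooth in $\tau$. Functions in the last space are H\"older continuous of order $1/2$, and their slices are $O(\min\{1,x\}^{1/2})$ in $H^{n+2}(\R^n)$. As $\|\zeta_\mu\|_1\lesssim1$ and $\|\zeta_\mu\|_2^2\lesssim\mu^n$, part (i) follows by duality.

For (ii), write $f(\sqrt{H_\tau})=R_1^mf_1(R_1)R_1^m$ with $f_1\in C_c^4(\R)$, and differentiate $f_1(R_1)=\frac1{2\pi}\int\hat f_1(s)e^{isR_1}\dd s$ by Duhamel's formula.
\end{proof}

We next recall Hadamard's parametrix \cite[Sections 17.4 and 17.5]{Ho3}. Let $q$ be any point with $x=1$, and let $\varrho$ be the distance from $q$. There are $t_*>0$ and smooth functions $u_j$ such that for $|t|\le2t_*$
\[
\cos(t\sqrt H)\delta_q\sim\sum_{j\ge0}c_{n,j}\,u_j\,|t|\frac{(t^2-\varrho^2)_+^{j-1-n/2}}{\Gamma(j-n/2)},\qquad u_0(q)=\det(1+b(q))^{-1/2}.
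\]
After sufficiently many terms, the remainder vanishes at $t=0$ and is bounded in any prescribed $C^N$. The $u_j$ solve transport equations, so for the family $H_\tau$ they depend smoothly on $\tau$, as does $\varrho^2$. We use three standard consequences; for the last, see also \cite[Lemma 5.1.3]{So}. For every $N$,
\begin{align}
\one(H\le k^2)(q,q)&=\Lcl{n+1}u_0(q)k^{n+1}+O(k^n),\label{eq:had1}\\
S_{t_*}(q,q)&=\sum_{j\le j(N)}u_j(q)s_j(k)+O(k^{-N}),\label{eq:had2}\\
T_{\chi,1}\delta_q&=k^{n/2}e^{ik\varrho}a+O_{L^2}(k^{-N})\qquad\text{if }\supp\chi\subset(0,t_*).\label{eq:had3}
\end{align}
The $s_j$ do not depend on $H$, and $s_j=O(k^{n-1})$ for $j\ge1$. The amplitude $a$ is supported where $\varrho\in\supp\chi$, and its derivatives in $(x,y,\tau)$ are bounded uniformly in $k$. In particular, \eqref{eq:model}, \eqref{eq:had1} and Lemma \ref{lem:crude} show that $F$ is bounded and that
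\begin{equation}\label{eq:Fasym}
F(s)=\Lcl{n+1}s^{-n\sigma}+O(s^{-n\sigma-1})\qquad\text{for }s\ge1.
\end{equation}

Fix a real cutoff $\chi_0\in C_c^\infty((1/4,2))$ equal to one on $[1/2,1]$.

\begin{lemma}\label{lem:interior}
\begin{enumerate}[(i)]
\item There is $C_0\ge1$ such that for $\Lambda\ge C_0k$,
\[
\|\one(|D_{x,y}|\ge\Lambda)\,\chi_0(x)\,\one(H\le k^2)\|_{L^2\to H^1(\R^{n+1})}=O(\Lambda^{-\infty}).
\]
\item If $x_0=1$, then $\|\one(p\le\sqrt H\le p+1)\delta_\mu\|^2\lesssim\min\{\mu,1+p\}^n$ for all $p\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h=1/\Lambda$. For a small $c>0$ and $|z|\le2c$, the operator $h^2H-z$ is uniformly semiclassically elliptic near $\supp\chi_0$ at frequencies $|hD|\ge1/2$. The elliptic parametrix construction \cite{Zw} gives
\[
(1-\psi(2h|D|))\chi_0=E_z(h^2H-z)+O_{L^2\to H^1}(h^N),
\]
with $E_z$ holomorphic in $z$. Apply this to $(h^2H-z)^{-1}\one(H\le k^2)$ and integrate over $|z|=c$. If $h^2k^2\le c/2$, Cauchy's theorem gives the claim.

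(ii) For $p\le1$ use Lemma \ref{lem:crude}. For $\mu\ge p/8$ use \eqref{eq:had1} and $\|\zeta_\mu\|_1\lesssim1$. In the remaining case, let $u$ be a unit vector in the range of the projection and put $w=\chi_0(x)\psi(4|D_y|/p)u$. Then $\langle\delta_\mu,u\rangle=\langle\delta_\mu,w\rangle$, so it suffices to bound $w(1,\cdot)$ in $L^2(\R^n)$. Commuting the cutoffs with $H$ shows that $\nabla w$ and
\[
f=\big(\partial_x^2+p^2+x^\beta\nabla_y\cdot(1+b)\nabla_y\big)w
\]
are $O(p)$ in $L^2(\HH)$. The compactly supported function
\[
I(x)=\int_{\R^n}|\partial_xw|^2+p^2|w|^2-x^\beta\nabla_y\bar w\cdot(1+b)\nabla_yw\dd y
\]
satisfies $|I'|\lesssim\int|f||\partial_xw|+|\nabla_yw|^2\dd y$, so $I(1)\lesssim p^2$. Since $w$ has tangential frequencies at most $p/2$, we also have $I(1)\ge\frac12p^2\|w(1,\cdot)\|^2$.
\end{proof}

To control waves that are reflected at $x=0$ we use dilations. For $0<\eps\le1$ let
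\[
Z=\eps x\partial_x+\gamma y\cdot\partial_y,\qquad A_\eps=-i\Big(Z+\frac{\eps+d}2\Big),\qquad e^{isA_\eps}u=e^{s(\eps+d)/2}u(e^{\eps s}x,e^{\gamma s}y).
\]
Complex conjugation changes the sign of $A_\eps$, and the Fourier transform along the orbits of $Z$ diagonalises it. Suppose that $a$ is supported in $x_0/4\le x\le2x_0$. Suppose also that on $\supp a$ a real phase $\Phi$ satisfies $Z\Phi-\xi\ge L\ge1$ and $|Z^j\Phi|\le C_j(Z\Phi-\xi)$ for $j\ge2$. Then $N$ integrations by parts along the orbits, which spend a time $O(1/\eps)$ in $\supp a$, give
\begin{equation}\label{eq:nonstat}
\|\one(A_\eps\le\xi)\,e^{i\Phi}a\|\le C_N\,\eps^{-1}L^{1-N}\sum_{j\le N}\|Z^ja\|.
\end{equation}

We also need a mollification. If $f$ is a function on $\R$, possibly operator valued, that is bounded with all its derivatives, set
\begin{equation}\label{eq:moll}
f^h(s)=h^{-1}\int\check\psi\big((s-s')/h\big)f(s')\dd s'.
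\end{equation}
Then $f^h$ is entire and $f^h=f+O(h^\infty)$ on $\R$. For complex $|s|\le h$ we have $|f^h(s)|\lesssim\sup|f|$ and $|f^h(s)-f^h(0)|\lesssim|s|\sup|f'|$. In these bounds the values at $|s'|>1$ enter only with a factor $O(h^\infty)$.

\begin{lemma}\label{lem:escape}
Let $\supp\chi\subset[t_0,\infty)$ with $t_0>0$, and let $\kappa=kr\ge1$. Suppose either that $\eps=1$, or that $r=1$ and $\eps=k^{-2\theta_0/3}$. Then, uniformly in $\xi\in\R$,
\[
\big\|\one(A_\eps\le\xi+t_0\eps\kappa/16)\,T_{\chi,r}\,\one(A_\eps\ge\xi)\big\|=O(\kappa^{-\infty}).
\]
\end{lemma}

\begin{proof}
We use only the bounds
\[
|Z^jb|+|Z^jW|\lesssim K_j,\qquad |ZW|\lesssim\delta_0\eps(1+k^2x^2).
\]
For $\eps=1$ they survive any rescaling, and rescaling commutes with $A_1$. In the second case they follow from $x^{\theta_0}\le k^{-\theta_0}(1+k^2x^2)$. So we may assume that $r=1$ and that $k=\kappa$ is large.

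Put $(b_s,W_s)=(b,W)(e^{-\eps s}x,e^{-\gamma s}y)$ and mollify in $s$ by \eqref{eq:moll}, with $h=k^{-1/4}$. Consider the forms
\begin{gather*}
Q^h_s[u]=e^{2\eps s}z_1+e^{(2\gamma-\eps\beta)s}z_2,\\
z_1=\int|\partial_xu|^2+\frac{C_\beta+W^h_s}{x^2}|u|^2,\qquad z_2=\int x^\beta\nabla_y\bar u\cdot(1+b^h_s)\nabla_yu.
\end{gather*}
Let $q_1,q_2$ be the values of $z_1,z_2$ for $b=W=0$. For $|s|\le h$,
\[
|z_i-q_i|\lesssim\delta_0q_i,\qquad|\Im z_1|\lesssim\delta_0|s|\eps(q_1+k^2\|u\|^2),\qquad|\Im z_2|\lesssim\delta_0|s|q_2,
\]
with constants depending only on $n$ and $\beta$. For small $\delta_0$ the forms thus define a holomorphic family of $m$-sectorial operators $H^h_s$. For real $s$ we have $H^h_s=e^{-isA_\eps}H^he^{isA_\eps}$, where $H^h$ is the self-adjoint operator at $s=0$.

Fix $N$ and let $\varsigma=N\log k/(\eps k)$. Then $\varsigma<h$ for large $k$, since $\eps k\ge k^{1/3}$. As $2\gamma-\eps\beta\ge2$, the bounds above give
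\[
\Im Q^h_{-i\varsigma}[u]\le-\varsigma\eps\big(\tfrac32(q_1+q_2)-\tfrac14k^2\|u\|^2\big),\qquad 0\le\Re Q^h_{-i\varsigma}[u]\le\tfrac32(q_1+q_2).
\]
So the numerical range of $H^h_{-i\varsigma}$ lies in
\[
\mathcal N=\{z\colon\Re z\ge0,\ \Im z\le-\varsigma\eps(\Re z-k^2/4)\}.
\]
Let $u$ and $v$ be unit vectors in the ranges of the right and the left projection in the statement. For real $s$ and $\Re z<0$,
\begin{equation}\label{eq:AC}
\langle v,(H^h-z)^{-1}u\rangle=\langle e^{-i\bar sA_\eps}v,(H^h_s-z)^{-1}e^{-isA_\eps}u\rangle.
\end{equation}
The right side is holomorphic in the lower half of the disc $|s|<h$ and continuous up to the real axis. Hence \eqref{eq:AC} holds at $s=-i\varsigma$. It then extends to all $z$ in the connected set $\{\Im z>0\}\setminus\mathcal N$. At $s=-i\varsigma$ the right side is holomorphic off $\mathcal N$ and bounded by $k^{Nt_0/16}/\operatorname{dist}(z,\mathcal N)$.

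Since $\chi$ is supported in $t>0$,
\[
T_{\chi,1}=\frac1{\pi i}\int_{\Im p=1}\hat\chi(p-k)\,p\,(H-p^2)^{-1}\dd p.
\]
On this line $p(H-p^2)^{-1}$ and $\sqrt H(H-p^2)^{-1}$ have norm at most one, and likewise for $H^h$. At a cost of $O(k^{-\infty})$ we may therefore replace $H$ by $H^h$ and restrict to $|\Re p-k|\le k/10$. Now insert \eqref{eq:AC} and move the contour to the other three sides of the rectangle
\[
|\Re p-k|\le k/10,\qquad-\varsigma\eps k/8\le\Im p\le1.
\]
In this rectangle $\Re p^2\ge\frac34k^2$ and $\Im p^2\ge-\frac3{10}\varsigma\eps k^2$, so $\operatorname{dist}(p^2,\mathcal N)\ge1$. On the vertical sides $\hat\chi(p-k)=O(k^{-\infty})$. On the bottom side $|\hat\chi(p-k)|\lesssim k^{-Nt_0/8}(1+|p-k|)^{-2}$. Thus $\langle v,T_{\chi,1}u\rangle=O(k^{1-Nt_0/16})$, and $N$ is arbitrary.
\end{proof}

It follows that a wave starting at $q$ does not return after a time of order $x_k$.

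\begin{lemma}\label{lem:decay}
Let $C_1=320C_0$, $\supp\chi\subset[1,\infty)$ and $r\ge C_1x_k$. Then for all $\mu$ and $N$,
\[
|\langle\delta_\mu,T_{\chi,r}\delta_\mu\rangle|\le C_N\,r^{-1}\cM_\mu(k)(kr)^{-N}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=kr$. Since $1\le kx_k\le\kappa$, it suffices to prove the bound $C_Nk\min\{\mu,k^\gamma\}^n\kappa^{-N}$. Lemma \ref{lem:crude}(i) gives this directly if $kx_0\le\kappa^{-N}$. It also allows us to replace any $\mu>k^\gamma\kappa^{2N}$ by $k^\gamma\kappa^{2N}$. So it is enough to prove the bound $k\mu^nO(\kappa^{-\infty})$ when $\mu<\infty$ and $kx_0\ge\kappa^{-N}$.

Let $\Lambda=\kappa/160\ge2C_0kx_k$, let $\Pi=\one(\sqrt H\le2k)$, and define the real function
\[
w(x,y)=\frac{\chi_0(x/x_0)\zeta_\mu(y)}{2\pi x_0}\int\psi(p/\Lambda)e^{ip(x/x_0-1)}\dd p,\qquad\|w\|^2\lesssim\Lambda\mu^n/x_0.
\]
After rescaling by $x_0$, the pairing of $\delta_\mu-w$ with $u$ is the pairing of $\zeta_\mu$ with the trace of $(1-\psi(D_x/\Lambda))\chi_0u$ on $x=1$. Lemma \ref{lem:interior}(i) therefore gives $\|\Pi(\delta_\mu-w)\|^2=k\mu^nO(\kappa^{-\infty})$. Moreover $|(1-\Pi)T_{\chi,r}|\le O(\kappa^{-\infty})R_k^{2m}$. Hence we may replace $\delta_\mu$ by $w$.

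By \eqref{eq:nonstat} with $\Phi=px/x_0$, $|p|\le2\Lambda$, and by complex conjugation, $\|\one(|A_1|\ge5\Lambda)w\|^2=k\mu^nO(\kappa^{-\infty})$. Lemma \ref{lem:escape} with $\eps=t_0=1$ and $\xi=-5\Lambda$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:density}
On $(1,\infty)$, the spectral measure of $\sqrt H$ associated with $\delta_\mu$ is bounded by $C\cM_\mu(k)\dd k$.
\end{corollary}

\begin{proof}
The measure is the weak limit of $f_r(k)\dd k$ as $r\to\infty$, where $f_r(k)=\frac r{2\pi}\langle\delta_\mu,T_{\psi,r}\delta_\mu\rangle$. For $C_1x_k\le r\le2C_1x_k$ we have $|f_r(k)|\lesssim\cM_\mu(k)$. Indeed, this follows from Lemma \ref{lem:crude}(i) if $kx_0\le1$, and otherwise from Lemma \ref{lem:interior}(ii) after rescaling by $x_0$. By Lemma \ref{lem:decay}, $|f_{2r}(k)-f_r(k)|\lesssim\cM_\mu(k)/(kr)$ for $r\ge C_1x_k$. Summing over dyadic $r$ proves the claim.
\end{proof}

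We can now compare $H$ with the model $H_0$.

\begin{lemma}\label{lem:compare}
Suppose that $b(q)=0$. Then for $0\le\tau\le1$ and $r\ge C_1x_k$,
\begin{align}
|\partial_\tau S_{C_1x_k}[H_\tau](q,q)|&\lesssim k^{n+1}x_k^{-n\sigma}(kx_k)^{-\theta_0},\label{eq:comp1}\\
|\partial_\tau(S_{2r}-S_r)[H_\tau](q,q)|&\le C_Nk^{n+1}x_k^{-n\sigma}(kr)^{-N}.\label{eq:comp2}
\end{align}
\end{lemma}

\begin{proof}
We use Landau's inequality $\|f'\|_\infty\lesssim\|f\|_\infty+(\|f\|_\infty\|f''\|_\infty)^{1/2}$ on $[0,1]$. It shows that an error of arbitrarily high order remains so after differentiation in $\tau$, provided its second derivative is bounded by a fixed power of the large parameter. Lemma \ref{lem:crude}(ii) supplies such bounds.

After rescaling to $k=1$, this argument turns Lemma \ref{lem:decay} into \eqref{eq:comp2}. If $kx_0\le1$, the same rescaling and Lemma \ref{lem:crude}(ii) give \eqref{eq:comp1}. Otherwise we rescale to $x_0=1$ and must prove the bound $O(k^{n+1-\theta_0})$. Since $u_0(q)=1$ for all $\tau$, \eqref{eq:had2} gives $\partial_\tau S_{t_*}(q,q)=O(k^{n-1})$. It remains to show that
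\begin{equation}\label{eq:goal}
|\partial_\tau T_{\chi,1}(q,q)|\lesssim(1+|k|)^{n+1-\theta_0}\qquad\text{for }\chi\in C_c^\infty((0,\infty)),\ k\in\R.
\end{equation}

\medskip

\emph{Step 1: factorisation.} Choose $\chi_1,\chi_2\in C_c^\infty((0,\infty))$, with $\chi_1$ supported close to zero, such that $\chi_3=\chi_1*\chi_2*\chi_1$ equals one on $\supp\chi$. Then $T_{\chi,1}$ is the convolution in $k$ of $T_{\chi_3,1}$ with a Schwartz function. So it suffices to prove \eqref{eq:goal} for $\chi_3$. By complex conjugation and Lemma \ref{lem:crude}(ii), we may take $k$ large and positive.

Write $T_i=T_{\chi_i,1}$. Then $T_3-T_1T_2T_1=O((k+\sqrt H)^{-\infty})$. By \eqref{eq:had3}, up to an error of arbitrarily high order,
\[
T_3(q,q)=\langle\bar v,T_2v\rangle,\qquad v=k^{n/2}e^{ik\varrho}a.
\]

\medskip

\emph{Step 2: oblique rays do not return.} Let $\eps=k^{-2\theta_0/3}$. We have $\varrho\ge|x-1|$ with equality on $y=0$. Hence $\varrho^2=(x-1)^2+y\cdot\mathsf m y$, where the matrix $\mathsf m$ is smooth in $(x,y,\tau)$ and equals the identity at $q$. On $\supp a$, which lies in a small annulus around $q$, it follows that
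\begin{equation}\label{eq:dist}
Z\varrho\ge c|y|^2-C\eps,\quad|Z^j\varrho|\lesssim\eps+|y|^2\ \ (j\ge1),\quad|\nabla_y\varrho|\lesssim|y|,\quad|\partial_\tau\varrho|\lesssim|y|^2.
\end{equation}
Put $\xi=(C+1)\eps k$, $v_0=\psi(|y|/(C'\sqrt\eps))v$ and $v_1=v-v_0$, where $C'$ is a large constant. Apply \eqref{eq:nonstat} with $L=\eps k\ge k^{1/3}$. Up to $O(k^{-\infty})$, it shows that $v$ and $v_0$ lie in the spectral subspace $A_\eps\ge-\xi$, and that $v_1$ lies in $A_\eps\ge\xi$. Thus $\bar v_0$ lies in $A_\eps\le\xi$ and $\bar v_1$ in $A_\eps\le-\xi$. By Lemma \ref{lem:escape},
\[
\langle\bar v,T_2v\rangle-\langle\bar v_0,T_2v_0\rangle=\langle\bar v_1,T_2v\rangle+\langle\bar v_0,T_2v_1\rangle=O(k^{-\infty}).
\]
By Landau's inequality it is now enough to differentiate $\langle\bar v_0,T_2v_0\rangle$.

\medskip

\emph{Step 3: almost normal rays.} Let $\Xi^2=k^n\eps^{n/2}$. By \eqref{eq:dist},
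\[
\|v_0\|\lesssim\Xi,\qquad\|\partial_xv_0\|\lesssim k\Xi,\qquad\|\nabla_yv_0\|\lesssim k\sqrt\eps\,\Xi,\qquad\|\partial_\tau v_0\|\lesssim k\eps\Xi.
\]
So the terms in which $\partial_\tau$ falls on $v_0$ or $\bar v_0$ are $O(k\eps\Xi^2)$.

Now keep $v_0$ fixed and let $u_\tau(t)=\cos(t\sqrt{H_\tau})v_0$, with $t$ bounded. This wave has bounded support. Conservation of energy and H\"older's inequality give
\[
\|u_\tau/x\|\lesssim k\Xi,\qquad\|x^{\theta_0-1}u_\tau\|\lesssim k^{1-\theta_0}\Xi.
\]
By \eqref{eq:tangreg} we may differentiate the wave equation in $y_i$. The resulting source is given by the form with coefficients $\partial_{y_i}b$ and $\partial_{y_i}W$. Its pairing with $w\in\cQ$ is at most $C(\|\nabla_yu_\tau\|+\|x^{\theta_0-1}u_\tau\|)\|\sqrt{H_\tau}w\|$. Duhamel's formula therefore yields
\[
\|\nabla_yu_\tau(t)\|\lesssim\|\nabla_yv_0\|+\int_0^{|t|}\big(\|\nabla_yu_\tau(s)\|+k^{1-\theta_0}\Xi\big)\dd s,
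\]
and Gronwall's lemma gives $\|\nabla_yu_\tau\|\lesssim k\sqrt\eps\,\Xi$.

Let $\dot Q$ be the sesquilinear form of $H_1-H_0$, and let $f(t)=\langle\bar v_0,u_{\tau'}(t)-u_\tau(t)\rangle$. Then $f(0)=0$, and Duhamel's formula gives
\[
|f'(t)|=|\tau'-\tau|\,\Big|\int_0^t\dot Q\big(\bar u_{\tau'}(t-s),u_\tau(s)\big)\dd s\Big|\lesssim|\tau'-\tau|(k^2\eps+k^{2-\theta_0})\Xi^2.
\]
We have $k^{-\theta_0}\le\eps$. One integration by parts in $\int\chi_2(t)e^{ikt}f(t)\dd t$ thus shows that $\langle\bar v_0,(\partial_\tau T_2)v_0\rangle=O(k\eps\Xi^2)$ as well. Finally,
\[
k\eps\Xi^2=k^{n+1-\theta_0(n+2)/3}\le k^{n+1-\theta_0},
\]
which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:point}}\label{sec:point}

On compact subsets of the interior, H\"ormander's theorem \cite{Ho68} states that
\begin{equation}\label{eq:horm}
E_\lambda=\Lcl{n+1}k^{n+1}+O(k^n).
\end{equation}
With \eqref{eq:Fasym}, this gives \eqref{eq:point} when $x$ is bounded away from zero. So let $q=(x_0,y_0)$ with $x_0$ small. By an affine change of a chart from a finite atlas, we arrange that $y_0=0$ and that $g_1(x_0)$ is the identity matrix at $y_0$.

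Let $\varpi=(\det g_1)^{1/4}$. Multiplication by $x^{-n\sigma/2}\varpi$ turns $dv_g$ into $dx\,dy$, and it turns the form of $\Delta_X$ locally into \eqref{eq:Q}, with
\[
b=g_1^{-1}-1,\qquad W=\varpi^{-1}\big(x^2\partial_x^2\varpi-n\sigma x\partial_x\varpi+x^{2\gamma}\nabla_y\cdot g_1^{-1}\nabla_y\varpi\big).
\]
We take kernels with respect to $dx\,dy$. Then \eqref{eq:point} is equivalent to
\begin{equation}\label{eq:target}
|\one(\Delta_X\le k^2)(q,q)-\one(H_0\le k^2)(q,q)|\lesssim k^{n+1-\theta_0}x_k^{\theta-\theta_0-n\sigma}.
\end{equation}

For small $\ell\ge x_0$ put
\[
(b^\ell,W^\ell)(x,y)=\psi(x)\psi(|y|)\,(b,W)(\ell x,\ell^\gamma y).
\]
Since $b(q)=0$ and $\theta\le\gamma$, assumption \eqref{eq:H} gives $|Db^\ell|\le C_D\ell^\theta$ and $|DW^\ell|\le C_D(\ell x)^\theta$ for the products $D$ in the definition of admissibility. Multiplying $g$ by a large constant amounts to a fixed rescaling and does not affect \eqref{eq:target}. We may therefore assume that
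\begin{equation}\label{eq:adm}
\ell^{-\theta}(b^\ell,W^\ell)\ \text{ is admissible for }x_0\le\ell\le1,
\end{equation}
with constants independent of $q$. We may also assume that $C_1x_k\le1/8$.

\medskip

From now on $H$ is the operator of $(b^1,W^1)$. It agrees with $\Delta_X$ on $\{x\le1,|y|\le1\}$. We call a quantity \emph{negligible} if it is $O(k^{-\infty})$ uniformly in $q$.

Fix an even function $\varphi\ge\one_{[-1,1]}$ with $\hat\varphi\in C_c^\infty((-1/8,1/8))$. By finite propagation speed and Lemma \ref{lem:crude}, for $p\ge1$,
\begin{equation}\label{eq:poly}
\one(\Delta_X\le p^2)(q,q)\le\varphi(\sqrt H/p)(q,q)\lesssim p^{1+d}.
\end{equation}
Let $J\colon L^2(\HH)\to L^2(X)$ be multiplication by $\psi(2x)\psi(2|y|)$. Fix a real $\varphi_1\in C_c^\infty((1/4,4))$ equal to one on $[1/2,2]$, and set
\[
v_\mu=\varphi_1(\sqrt H/k)\delta_\mu,\qquad k\le\mu\le\infty.
\]
We say that $v$ is \emph{confined up to time $r$} if $\cos(t\sqrt{\Delta_X})Jv-J\cos(t\sqrt H)v$ is negligible for $|t|\le r$.

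With negligible error, we can cut $\zeta_\mu$ off to $|y|\le1/8$ and the Fourier transform of $\varphi_1(|\cdot|/k)$ to $|t|\le1/8$. By finite propagation speed, each $v_\mu$ is therefore negligible outside $\{J=1\}$ and confined up to time $1/8$. In the same way, $Jv_\infty-\varphi_1(\sqrt{\Delta_X}/k)\delta_q$ is negligible. High tangential frequencies are confined for much longer.

\begin{lemma}\label{lem:confine}
There is $C_2\ge1$ such that, for $1\le r\le k^\sigma$ and $\mu=C_2kr$, the vector $v_\infty-v_\mu$ is confined up to time $r$.
\end{lemma}

\begin{proof}
Let $\Psi=1-\psi(4|D_y|/\mu)$ and $Y=\Psi\,\psi(8|y|)\,\Psi$, so that $0\le Y\le1$. The semiclassical calculus \cite{Zw} with parameter $1/\mu$ shows that $\ad_Y^jb$ and $\ad_Y^jW$ are $O(\mu^{-j})$. For $j\ge1$, the operator $\ad_Y^j\nabla_y$ is $O(\mu^{1-j})$ and annihilates the frequencies $|\eta|\le\mu/4$. Hence $\|(\ad_Y^j\nabla_y)u\|\lesssim\mu^{-j}\|\nabla_yu\|$. Since $Y$ commutes with $x$ and $\partial_x$, it preserves $\cQ$, and the form $\ad_Y^jH$ is bounded by $C_j\mu^{-j}Q$. The resolvent identity gives $\|\ad_Y^jR_k\|\le C_j\mu^{-j}$.

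Thus all derivatives of $f(s)=e^{is\mu Y}R_ke^{-is\mu Y}$ are bounded. Apply \eqref{eq:moll} with $h=\mu^{-1/2}$. Then $R'=f^h(0)$ is self-adjoint, $R'=R_k+O(\mu^{-\infty})$, and
\[
e^{-Y/h}R'e^{Y/h}=f^h(ih)=R'+O(h).
\]
Consequently $\|e^{-Y/h}e^{isR'}e^{Y/h}\|\le e^{Ch|s|}$, and for $|s|\le\mu/(4C)$ we obtain
\begin{equation}\label{eq:maxvel}
\|\one(Y\le\tfrac14)e^{isR_k}\one(Y\ge\tfrac34)\|\le e^{Ch|s|-1/(2h)}+O(\mu^{-\infty})=O(k^{-\infty}).
\end{equation}
For $|t|\le r$, write $\cos(t\sqrt H)\varphi_1(\sqrt H/k)=f_t(R_k)$ with $f_t\in C_c^\infty((0,1))$. By non-stationary phase, $\hat f_t(s)=O(|s|^{-\infty})$ for $|s|\ge C'kr$. So for large $C_2$, the operator $\one(Y\le\frac14)f_t(R_k)\one(Y\ge\frac34)$ is negligible too.

For large $N$ let $w=k^N\one_{[x_0,x_0+k^{-N}]}\otimes(\zeta_{k^N}-\zeta_\mu)$. Its norm is polynomially bounded, $\Psi w=w$, and $(1-Y)w$ is negligible. By Lemma \ref{lem:crude}(i),
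\[
\|v_\infty-v_\mu-\varphi_1(\sqrt H/k)w\|^2\lesssim k^{1+d+\gamma-N}.
\]
As $N$ is arbitrary, $\one(Y\le\frac14)u(t)$ is negligible for $u(t)=\cos(t\sqrt H)(v_\infty-v_\mu)$.

Up to a negligible error we thus have $u(t)=Yu'$ with $\|u'\|\le4\|u(t)\|$. So $u(t)$ is negligible on $|y|\ge1/2$, and $\one(|D_y|\le\mu/4)u(t)$ is negligible. If $C_2\ge16C_0$, Lemma \ref{lem:interior}(i) now shows that $\chi_0u(t)$ is negligible. Hence $u(t)$ is negligible on the support of the gradient of $\psi(2x)\psi(2|y|)$. It follows that
\[
(\partial_t^2+\Delta_X)Ju=[H,J]u
\]
is negligible in the dual of the form domain of $\Delta_X$. Duhamel's formula proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $r_0=C_1x_k$, and let $r_*\in(1/16,1/8]$ be $r_0$ times a power of two.

\medskip

\emph{Short times.} Let $r=2^ir_0\le r_*$ and rescale by $\ell=8r$. The kernels $S_r(q,q)$ and $S_{2r}(q,q)$ then involve only times $|t|\le1/2$. So they are the same for $\Delta_X$ as for the operator of $(b^\ell,W^\ell)$. This operator is $H_\tau$ for the pair \eqref{eq:adm}, at $\tau=\ell^\theta$. Integrating the bounds of Lemma \ref{lem:compare} over $0\le\tau\le\ell^\theta$ and summing over $r$ gives
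\[
|S_{r_*}[\Delta_X](q,q)-S_{r_*}[H_0](q,q)|\lesssim k^{n+1}x_k^{-n\sigma}\Big(x_k^\theta(kx_k)^{-\theta_0}+\sum_rr^\theta(kr)^{-N}\Big).
\]
For $N>\theta$ this is bounded by the right side of \eqref{eq:target}. Lemma \ref{lem:decay}, summed over dyadic $r\ge r_*$, shows that $S_{r_*}[H_0](q,q)-\one(H_0\le k^2)(q,q)$ is negligible. It therefore suffices to prove
\begin{equation}\label{eq:taub}
|\one(\Delta_X\le k^2)(q,q)-S_{r_*}[\Delta_X](q,q)|\lesssim k^nx_k^{-n\sigma}/T,\qquad T=x_k^{\theta_0-\theta}\in[1,x_k^{-\sigma}].
\end{equation}

\medskip

\emph{Spectral clusters.} For $u\in L^2(X)$, let $[u]_j$ be the supremum of $\|\one_I(\sqrt{\Delta_X})u\|$ over intervals $I$ of length $2^{-j}$. Suppose that $v$ is confined up to time $2^{j-3}$, and that its spectral measure for $\sqrt H$ has density at most $\cM$, where $\cM\ge1$ and $2^j\le T$. Applying the functions $\varphi(2^j(\cdot-p))+\varphi(2^j(\cdot+p))$ of $\sqrt{\Delta_X}$ to $Jv$, and using confinement, we get
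\[
[Jv]_j^2\lesssim2^{-j}\cM.
\]
Define $j_*$ by $2^{j_*}\le T<2^{j_*+1}$. For $0\le j\le j_*$ let $w_j=v_\mu$ with $\mu=C_22^jk$. The vectors $w_0$, $w_j-w_{j-1}$ and $v_\infty-w_j$ are confined up to the times $1/8$, $2^{j-1}$ and $2^j$ respectively. Since $[u]_j$ decreases in $j$, Corollary \ref{cor:density} gives
\begin{equation}\label{eq:cluster}
[Jw_j]_j^2\lesssim k^n\Sigma_j,\qquad[J(v_\infty-w_j)]_j^2\lesssim2^{-j}k^nx_k^{-n\sigma},\qquad\text{where }\Sigma_j=\Big(\sum_{i=0}^j2^{i(n-1)/2}\Big)^2.
\end{equation}

\medskip

\emph{Long times.} Let $U_j=S_{2^{j+1}r_*}-S_{2^jr_*}$ for $j<j_*$. It involves only times $|t|\le2^j$. By \eqref{eq:S} and \eqref{eq:poly}, $U_j[\Delta_X](q,q)$ equals $\langle Jv_\infty,U_j[\Delta_X]Jv_\infty\rangle$ up to a negligible error. Split $v_\infty=w_j+(v_\infty-w_j)$. In each term that contains $v_\infty-w_j$, confinement lets us replace $\Delta_X$ by $H$ and remove $J$. Hence, up to a negligible error,
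\[
U_j[\Delta_X](q,q)=U_j[H](q,q)+\langle Jw_j,U_j[\Delta_X]Jw_j\rangle-\langle w_j,U_j[H]w_j\rangle.
\]
The first term is negligible by Lemma \ref{lem:decay}. The other two are $O(k^n\Sigma_j)$ by \eqref{eq:S}, \eqref{eq:cluster} and Corollary \ref{cor:density}. Similarly,
\[
|\one(\Delta_X\le k^2)(q,q)-S_{2^{j_*}r_*}[\Delta_X](q,q)|\lesssim[Jv_\infty]_{j_*}^2+O(k^{-\infty})\lesssim k^n\Sigma_{j_*}+k^nx_k^{-n\sigma}/T.
\]
It remains to check that $\sum_{j\le j_*}\Sigma_j\lesssim x_k^{-n\sigma}/T$. For $n\ge2$ the sum is $O(T^{n-1})$, and $T\le x_k^{-\sigma}$. For $n=1$ it is $O(\log^3(2T))$, which suffices because then $\theta-\theta_0<\sigma$. This proves \eqref{eq:taub}.
\end{proof}

\begin{remark}\label{rem:range}
Let $X$ be a ball with a rotation invariant metric. Let $k^2$ be the lowest eigenvalue in the sector of spherical harmonics of degree $l$. A trial function supported where $x\asymp l^{-1/\gamma}$ shows that $k^\gamma\lesssim l$. The multiplicity of $k^2$ is therefore $\gtrsim l^{n-1}\gtrsim k^{d-\gamma}$. The tangential energy of these eigenfunctions is at most $k^2$, so half of their mass lies in $x\lesssim1/k$. The first term in \eqref{eq:point} thus jumps by at least $ck^{-\gamma}$ at some bounded $s$. Hence \eqref{eq:point} fails for $\theta>\gamma$, even if $g_1\equiv G$.

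For $n=1$ it can fail at $\theta=\gamma$. Take $\beta=2$, $M=\R/2\pi\mathbb Z$ and $g_1\equiv dy^2$. Then $\nu_m=4m$, compare \cite{BPS}, and $e_m(s)^2=\frac2ms^3e^{-s^2}L^{(1)}_{m-1}(s^2)^2$ in terms of Laguerre polynomials. Fix $K$, let $l$ be a large multiple of $K!$ and put $\lambda=4l$. After a cutoff and normalisation, the functions $e_m(\sqrt{l/m}\,x)e^{ily/m}$, $m\le K$, are orthonormal quasimodes for $\lambda$ with error $O(l^{-\infty})$. The $m$th of them has mass $\gtrsim1/m$ in $x\le\lambda^{-1/2}$. So $E_{\lambda+1}-E_{\lambda-1}$ has mass $\gtrsim\log K$ there. But \eqref{eq:point} with $\theta=2$, together with Corollary \ref{cor:density}, would bound this mass independently of $K$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Parts (ii) and (iii) follow by integrating Theorem \ref{thm:point}. Part (i) then follows from the stability of the spectral projection in trace norm.

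\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii) Note that $d-n-1=n\sigma-1>0$. If $n=1$ and $\theta=\gamma$, we may decrease $\theta$ slightly without changing $\cR_\theta$. So Theorem \ref{thm:point} applies. Let $f_\lambda(s,y)$ be the density, with respect to $ds\,dv_G$, of the image of $\one_{X_1}\rho_\lambda\,dv_g$ under $s=kx$. Put $\Theta_\lambda=k^{-d}N(\lambda)$ and $\Theta=v_G(M)\|F\|_1$. Then $\cD(\lambda)=\|f_\lambda-F/\Theta\|_1$. For $s<k$, with $\omega=\omega(s/k,y)$,
\[
\Theta_\lambda f_\lambda=\omega(F+e),\qquad|e|\lesssim k^{-\theta}(1+s)^{\theta-\theta_0-n\sigma},\qquad|\omega-1|\lesssim(s/k)^\theta.
\]
Hence
\begin{equation}\label{eq:split}
\Theta_\lambda(f_\lambda-F/\Theta)=(\omega-1)F+\omega e+(1-\Theta_\lambda/\Theta)F.
\end{equation}
By \eqref{eq:Fasym}, the first two terms have $L^1$ norm on $s<k$ at most
\[
Ck^{-\theta}\int_0^k(1+s)^{\theta-n\sigma}\dd s\asymp\cR_\theta(\lambda).
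\]
The tail $\int_k^\infty F$ is of order $k^{1-n\sigma}\lesssim\cR_\theta(\lambda)$. By \eqref{eq:horm}, the mass of $k^{-d}E_\lambda$ outside $X_1$ obeys the same bound. It follows first that $\Theta_\lambda=\Theta+O(\cR_\theta)$, and then that $\cD\lesssim\cR_\theta$.

\medskip

(iii) Since $f_\lambda=0$ for $s>k$, we always have $\cD(\lambda)\ge\int_k^\infty B\gtrsim k^{1-n\sigma}$. This settles the third case.

In the other two cases, integrating \eqref{eq:split} over $s\le1$ gives $|1-\Theta_\lambda/\Theta|\lesssim\cD(\lambda)+k^{-\theta}$. Let the lower bound on $\omega-1$ hold for $x\le x_1$. If $S$ is large, then
\[
\int_M|(\omega-1)F+\omega e|\dd v_G\gtrsim k^{-\theta}s^{\theta-n\sigma}\qquad\text{for }S\le s\le x_1k,
\]
because the bound on $e$ is smaller by a factor $s^{-\theta_0}$. Integrating \eqref{eq:split} over this range yields
\[
k^{-\theta}\int_S^{x_1k}s^{\theta-n\sigma}\dd s\lesssim\cD(\lambda)+k^{-\theta}S^{1-n\sigma},
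\]
with a constant independent of $S$. The integral is at least $cS^{\theta+1-n\sigma}$ for large $k$. So for a fixed large $S$ the last term can be absorbed, and $\cD\gtrsim\cR_\theta$.

\medskip

(i) Let $\delta>0$ be small. As in \cite{DR}, choose a metric $g'$ of the form \eqref{eq:metric} that equals $dx^2+x^{-\beta}G$ near $\partial X$, such that the volume measures and the Dirichlet forms of $g$ and $g'$ agree up to factors $(1+\delta)^{\pm1}$. We mark the objects of $g'$ by a prime. Part (ii) applies to $g'$, so $\cD'(\lambda)\to0$ and $N'(\lambda)\sim\Theta k^d$. By the min-max principle, $\lambda_j'/\lambda_j=1+O(\delta)$.

In $L^2(dv_{g'})$ consider
\[
\Pi=\one(\Delta'_X\le\lambda),\qquad\Gamma=(1+\delta)^{-1}\sum_{\lambda_j\le\lambda}|\phi_j\rangle\langle\phi_j|.
\]
The Gram matrix of the $\phi_j$ is at most $1+\delta$, so $0\le\Gamma\le1$; this observation is also used in \cite{D2}. We take matrix elements in an eigenbasis of $\Delta'_X$. For large $\lambda$, with constants independent of $\delta$,
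\begin{align*}
\sum_j|\lambda_j'-\lambda||\Gamma_{jj}-\Pi_{jj}|&=\Tr(\Delta'_X-\lambda)(\Gamma-\Pi)\\
&\le\sum_{\lambda_j\le\lambda}\big(\lambda_j-(1+\delta)^{-2}\lambda\big)+\sum_j(\lambda-\lambda'_j)_+\lesssim\delta\lambda k^d.
\end{align*}
Only $O(\sqrt\delta k^d)$ indices satisfy $|\lambda'_j-\lambda|\le\sqrt\delta\lambda$. Using $\Gamma^2\le\Gamma$, we obtain
\[
\Tr(\Gamma-\Pi)^2\le\sum_j|\Gamma_{jj}-\Pi_{jj}|\lesssim\sqrt\delta k^d.
\]
The rank of $\Gamma-\Pi$ is $O(k^d)$, so its trace norm is $O(\delta^{1/4}k^d)$. The trace norm bounds the $L^1$ norm of the density. Hence $\limsup\cD(\lambda)\lesssim\delta^{1/4}$, and we let $\delta\to0$.
\end{proof}

\section{Application to acoustic modes in gas giants}\label{sec:gas}

In the model of \cite{HIKM,CDHT}, sound in a gas planet is described by a metric with the normal form
\[
g=u^{-\alpha}(du^2+g_0(u)),\qquad0<\alpha<2,
\]
where $g_0$ is smooth up to $u=0$. Put $\gamma=2/(2-\alpha)$ and $x=\gamma u^{1/\gamma}$. This gives \eqref{eq:metric} with $\beta=\alpha\gamma$, $d=2n/(2-\alpha)$ and $g_1(x)=\gamma^\beta g_0((x/\gamma)^\gamma)$. Thus \eqref{eq:H} holds automatically, with $\theta=\gamma$.

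\medskip

Total variation is invariant under changes of variable. So for $\alpha>2/(n+1)$, the convergence in \cite[Theorem 3]{DR} holds in total variation at the rate $\cR_\gamma(\lambda)$. For $\alpha<4/(n+1)$ this rate is $\lambda^{-(d-n-1)/2}$, and it is exact for every planet. For $\alpha\ge4/(n+1)$ it is $\lambda^{-1/(2-\alpha)}$, with a logarithm in the case of equality. It is then exact whenever $\Tr(g_0^{-1}\partial_ug_0)$ does not vanish identically at $u=0$.

\medskip

Theorem \ref{thm:point} also controls the counting function and short spectral windows. Let
\[
\cW(\lambda)=\begin{cases}\lambda^{n/2},&\alpha<2/n,\\ \lambda^{n/2}\log\lambda,&\alpha=2/n,\\ \lambda^{(n-1)/(2-\alpha)},&\alpha>2/n.\end{cases}
\]
Sharp remainder estimates for the counting functions of many degenerate operators are given in \cite{Iv}, and part (i) below may overlap with them.

\begin{theorem}\label{thm:gas}
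\begin{enumerate}[(i)]
\item For $0<\alpha<2$, with $F_1(s)=F(s)-\Lcl{n+1}s^{-n\sigma}\one_{s>1}$,
\[
N(\lambda)=\Lcl{n+1}v_g\big(X\setminus X_{1/\sqrt\lambda}\big)\lambda^{\frac{n+1}2}+v_G(M)\lambda^{\frac d2}\int_0^\infty F_1\dd s+O(\cW(\lambda)).
\]
For each $\alpha\ne2/n$ there is a metric for which the remainder is not $o(\cW(\lambda))$.
\item For $\alpha<2/(n+1)$ there is $c_{\alpha,n}>0$ such that
\[
N(\lambda)=\Lcl{n+1}v_g(X)\lambda^{\frac{n+1}2}-c_{\alpha,n}v_G(M)\lambda^{\frac d2}+O(\lambda^{\frac n2}).
\]
\item Let $\alpha>2/(n+1)$, $\lambda'/\lambda\to1$ and $(\lambda'-\lambda)\lambda^{d/2-1}/\cW(\lambda)\to\infty$. Then the average of $|\phi_j|^2dv_g$ over $\lambda<\lambda_j\le\lambda'$, in the variables $(s,y)=(\sqrt\lambda x,y)$, converges in total variation to $B^*(s)\dd s\dd v_G/v_G(M)$, where
\[
B^*(s)=\Big(\sum_m\nu_m^{-d/2}\Big)^{-1}\sum_m\nu_m^{-(d+1)/2}e_m\big(s/\sqrt{\nu_m}\big)^2.
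\]
\end{enumerate}
\end{theorem}

Since $d>n$, part (ii) shows that the spectrum determines $\alpha$ in the subcritical case. This answers a question raised after Theorem 1 of \cite{CDHT}. For a three-dimensional polytrope, where $n=2$ and $\alpha=1$, part (iii) needs only windows with $\log\lambda\ll\lambda'-\lambda\ll\lambda$. We do not know the optimal size of the logarithmic factor in $\cW$ at $\alpha=2/n$.

\begin{proof}[Proof of Theorem \ref{thm:gas}]
We apply Theorem \ref{thm:point} with $\theta=\gamma$ if $n\ge2$, and with $\max\{1,\sigma\}<\theta<\gamma$ if $n=1$. In total variation on $X_1$, it gives
\begin{equation}\label{eq:L1}
\big\|E_\lambda\dd v_g-k^{1+d}F(kx)\,\omega\dd x\dd v_G\big\|\lesssim k^{d-\theta}\int_0^k(1+s)^{\theta-1-n\sigma}\dd s\asymp\cW(\lambda).
\end{equation}

(i) The part $F-F_1$ of $F$, together with \eqref{eq:horm} outside $X_1$, produces the volume term. The rest is $k^d\int_0^k\int_MF_1(s)\omega(s/k,y)\dd v_G\dd s$. Since $|F_1|\lesssim(1+s)^{-n\sigma-1}$, we may replace $\omega$ by one and the upper limit by infinity at a cost of $O(\cW)$.

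For $\alpha>2/n$, the multiplicities in Remark \ref{rem:range} show that the remainder is sharp. For $\alpha<2/n$, let $X$ contain the complement of a small cap in the round sphere $\mathbb S^{n+1}$. Consider the spherical harmonics of degree $l$ whose angular momentum about the axis of the cap is at least $l/2$. They span a space of dimension $\gtrsim l^n$. Near the cap, which is classically forbidden, they are $O(l^{-\infty})$. So $\gtrsim l^n$ eigenvalues lie within $O(l^{-\infty})$ of $l(l+n)$, while the main terms vary by $o(1)$ on this interval.

\medskip

(ii) Here $n\sigma<1$. Expanding the volume in (i) gives the formula, with
\[
c_{\alpha,n}=\int_0^\infty\big(\Lcl{n+1}s^{-n\sigma}-F(s)\big)\dd s.
\]
By \eqref{eq:model} and Fubini's theorem,
\[
\Gamma(1+d/2)\,c_{\alpha,n}=\int_0^\infty\Big((4\pi)^{-\frac{n+1}2}x^{-n\sigma}-\int_{\R^n}e^{-P_{|\eta|^2}}(x,x)\frac{\dd\eta}{(2\pi)^n}\Big)\dd x.
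\]
We argue as in the path integral proof of the Golden--Thompson inequality \cite{Si}. Let $\xi_t$, $0\le t\le1$, be the Brownian bridge associated with $\partial_x^2$, and let $f(x)=\one_{x>0}\,x^{-n\sigma}e^{-C_\beta/x^2}$. The Feynman--Kac formula and Jensen's inequality in $t$ bound the inner integral by $(4\pi)^{-(n+1)/2}\int_0^1\mathbb Ef(x+\xi_t)\dd t$. Moreover,
\[
\int_0^Sf(x+\xi_t)\dd x\le\int_0^Sf(x)\dd x+|\xi_t|S^{-n\sigma}.
\]
Letting $S\to\infty$, we find
\[
\Gamma(1+d/2)\,c_{\alpha,n}\ge(4\pi)^{-\frac{n+1}2}\int_0^\infty x^{-n\sigma}\big(1-e^{-C_\beta/x^2}\big)\dd x>0.
\]

\medskip

(iii) Let $k'=\sqrt{\lambda'}$. From \eqref{eq:F} we get $\|F\|_1=\Lcl n\sum_m\nu_m^{-d/2}$ and
\[
\partial_k\big(k^{1+d}F(kx)\big)=d\,\|F\|_1k^dB^*(kx).
\]
By \eqref{eq:L1}, the measure $(E_{\lambda'}-E_\lambda)\dd v_g$ on $X_1$ therefore has, in the variables $(s,y)$, the density
\[
d\,\|F\|_1\,\omega(s/k,y)\int_k^{k'}p^{d-1}\,\frac pkB^*\Big(\frac pks\Big)\dd p,
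\]
up to an error $O(\cW(\lambda))$ in $L^1$. By \eqref{eq:horm}, its mass outside $X_1$ is $O(k^n(k'-k+1))$. Both errors are $o(k^{d-1}(k'-k))$. The claim follows because $k'/k\to1$, dilations act continuously on $L^1$, and $\omega(s/k,y)\to1$ boundedly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.~Aguilar and J.~M. Combes, \textit{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. \textbf{22}, 269--279 (1971).

\bibitem{BPS} U.~Boscain, D.~Prandi, and M.~Seri, \textit{Spectral analysis and the Aharonov--Bohm effect on certain almost-Riemannian manifolds}, Comm. Partial Differential Equations \textbf{41}, 32--50 (2016).

\bibitem{CPR} Y.~Chitour, D.~Prandi, and L.~Rizzi, \textit{Weyl's law for singular Riemannian manifolds}, J. Math. Pures Appl. \textbf{181}, 113--151 (2024).

\bibitem{CDHT} Y.~Colin de Verdi\`ere, C.~Dietze, M.~V. de Hoop, and E.~Tr\'elat, \textit{Weyl formulae for some singular metrics with application to acoustic modes in gas giants}, Ann. Henri Poincar\'e (2026), arXiv:2406.19734.

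\bibitem{CDT} Y.~Colin de Verdi\`ere, C.~Dietze, and E.~Tr\'elat, \textit{Weyl asymptotics for singular metrics with a variable boundary degeneracy exponent}, arXiv:2603.15256 (2026).

\bibitem{CHT} Y.~Colin de Verdi\`ere, L.~Hillairet, and E.~Tr\'elat, \textit{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920 (2022).

\bibitem{CT} J.~M. Combes and L.~Thomas, \textit{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34}, 251--270 (1973).

\bibitem{HIKM} M.~V. de Hoop, J.~Ilmavirta, A.~Kykk\"anen, and R.~Mazzeo, \textit{Geometric inverse problems on gas giants}, arXiv:2403.05475 (2024).

\bibitem{D1} C.~Dietze, \textit{The critical case for the concentration of eigenfunctions on singular Riemannian manifolds}, arXiv:2510.23520 (2025).

\bibitem{D2} C.~Dietze, \textit{Convergence speed for the average density of eigenfunctions for singular Riemannian manifolds}, arXiv:2601.16574 (2026).

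\bibitem{DR} C.~Dietze and L.~Read, \textit{Concentration of eigenfunctions on singular Riemannian manifolds}, arXiv:2410.20563 (2024).

\bibitem{Ho68} L.~H\"ormander, \textit{The spectral function of an elliptic operator}, Acta Math. \textbf{121}, 193--218 (1968).

\bibitem{Ho3} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer (1985).

\bibitem{HSS} W.~Hunziker, I.~M. Sigal, and A.~Soffer, \textit{Minimal escape velocities}, Comm. Partial Differential Equations \textbf{24}, 2279--2295 (1999).

\bibitem{Iv2} V.~Ivrii, \textit{Short loops and pointwise spectral asymptotics}, arXiv:1005.0713 (2010).

\bibitem{Iv} V.~Ivrii, \textit{Microlocal Analysis, Sharp Spectral Asymptotics and Applications I--V}, Springer (2019).

\bibitem{Met} G.~M\'etivier, \textit{Comportement asymptotique des valeurs propres d'op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ast\'erisque \textbf{34--35}, 215--249 (1976).

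\bibitem{See} R.~Seeley, \textit{A sharp asymptotic remainder estimate for the eigenvalues of the Laplacian in a domain of $\R^3$}, Adv. Math. \textbf{29}, 244--269 (1978).

\bibitem{Si} B.~Simon, \textit{Functional Integration and Quantum Physics}, Academic Press (1979).

\bibitem{So} C.~D. Sogge, \textit{Fourier Integrals in Classical Analysis}, Cambridge University Press (1993).

\bibitem{VS} I.~L. Vulis and M.~Z. Solomyak, \textit{Spectral asymptotics of second-order degenerate elliptic operators}, Math. USSR-Izv. \textbf{8}, 1343--1371 (1974).

\bibitem{Zw} M.~Zworski, \textit{Semiclassical Analysis}, American Mathematical Society (2012).

\end{thebibliography}
\end{document}
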